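\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\maxpf}{\textsc{Max-PF}\xspace}

\title{A short proof of the $5/9$-approximation\\ for maximum-size properly colored forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Maximum-size Properly Colored Forest} problem asks for a largest forest of an edge-colored multigraph in which edges of the same color never meet. Bai, B\'erczi, Cs\'aji and Schwarcz obtained a polynomial-time $5/9$-approximation from the sum of matching matroids. The factor was later raised to $2/3-\varepsilon$ through the theorem of Lee, Sviridenko and Vondr\'ak on matroid $3$-parity. We prove the $5/9$ bound directly for plain local search. The proof consists of one exchange argument and two counting inequalities, and uses nothing beyond the basic properties of spanning forests.

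Repeating the same step gives a self-contained proof of the factor $2/3-\varepsilon$ as well.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and have no loops, but parallel edges are allowed. An \emph{edge-colored} graph is a graph $G=(V,E)$ together with a map $c\colon E\to\{1,\dots,k\}$, where $k$ is part of the input. A set of edges is \emph{properly colored} if no two of its members have both the same color and a common endpoint. The \emph{Maximum-size Properly Colored Forest} problem (\maxpf) asks for a properly colored forest with the largest possible number of edges.

The main theorem of Bai, B\'erczi, Cs\'aji and Schwarcz~\cite{BBCS} gives a polynomial-time $5/9$-approximation for \maxpf in multigraphs. Our purpose is to give a short and elementary proof of this result.

\subsection{Related work and connections}

\paragraph{Properly colored forests.}
The study of properly colored spanning trees goes back to Borozan et al.~\cite{Borozan}. The forest version was introduced in~\cite{BBCS} and shown there to be MAX-SNP-hard. The $5/9$-approximation of~\cite{BBCS} first restricts the graph to a largest vertex set that can be covered by one matching from each color class. This needs Edmonds' matching algorithm~\cite{Edmonds} and the matroid sum algorithm of Edmonds and Fulkerson~\cite{EF}. It then applies three kinds of improvement steps, two of which call these algorithms again, to reduce the number of two-vertex components.

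Bai, B\'erczi and Siemelink~\cite{BBS} obtained the factor $2/3-\varepsilon$, the best one we know of, by a reduction to matroid $3$-parity. The reduction is short, and the approximation analysis is supplied by the theorem of~\cite{LSV} mentioned below. For the related problem of maximum-weight degree-bounded forests, see Thiery, Traub and Widmer~\cite{TTW}.

\paragraph{Local search for set packing and matroid parity.}
Hurkens and Schrijver~\cite{HS} determined the worst-case ratio of local search for set packing. For sets of size three, it is $5/9$ when up to two sets may be deleted in a step, and it tends to $2/3$ as larger exchanges are allowed. Their theorem does not apply directly to forests, since the edges that must be deleted to avoid cycles cannot be chosen separately for each new edge. Lee, Sviridenko and Vondr\'ak~\cite{LSV} overcame this difficulty. They proved that exchanges of bounded size give a $(2/q-\varepsilon)$-approximation for matroid $q$-parity in arbitrary matroids.

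\subsection{Our results}

An algorithm is an \emph{$\alpha$-approximation} if its output always has at least $\alpha$ times as many edges as an optimal solution. We show that deleting at most three edges and inserting one more than were deleted, for as long as this is possible, is a polynomial-time $5/9$-approximation for \maxpf (Theorem~\ref{thm:main}). This is the guarantee of~\cite{BBCS}, for all multigraphs and any number of colors, attained by a simpler algorithm. The proof uses no matching theory, no matroid algorithm and no result on matroid parity.

The algorithm is the standard local search of~\cite{HS,LSV}. The plan of making all one-for-one swaps at once and counting what remains also comes from that line of work. Our contribution is the short treatment of cycles in Claim~\ref{cl:span}. An induction based on the same construction recovers the factor $2/3-\varepsilon$ of~\cite{BBS} (Theorem~\ref{thm:large}).

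\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:prep} describes the exchanges that we use. The main theorem is proved in Section~\ref{sec:general}. Section~\ref{sec:large}, which is not needed for that proof, treats larger exchanges.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation.}
We write $n=|V|$ and $m=|E|$, and identify subgraphs with their edge sets. For a set $X$ and an element $e$, we write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$.

\paragraph{Forests.}
A set $X\subseteq E$ \emph{spans} an edge if the endpoints of that edge lie in the same component of $(V,X)$. It spans a set $Y\subseteq E$ if it spans every edge of $Y$. The \emph{rank} $r(X)$ is $n$ minus the number of components of $(V,X)$. We use the following standard facts freely.
\begin{itemize}\itemsep0em
\item Every forest in $X$ extends to a maximal forest in $X$, which has $r(X)$ edges and spans $X$.
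\item If $X$ spans $Y$, then $r(X)\ge r(Y)$. Deleting an edge lowers the rank by at most one.
\item Adding an edge to a forest creates at most one cycle.
\end{itemize}

\section{Approximation algorithms}

We analyze Algorithm~\ref{alg}, in which $p\geq 0$ is a fixed integer.

\begin{algorithm}[ht]
\caption{Local search for \maxpf with parameter $p$.}\label{alg}
\DontPrintSemicolon
\KwIn{An edge-colored multigraph $G=(V,E)$.}
\KwOut{A forest $F\subseteq E$ that is properly colored.}
$F\gets\emptyset$\;
\While{there is a properly colored forest $T$ with $|T|=|F|+1$ and $|F\setminus T|\le p$}{
$F\gets T$\;
}
\Return{$F$}\;
\end{algorithm}

\subsection{Preparations}
\label{sec:prep}

Fix an optimal solution $O$, and let $F$ be a properly colored forest. The \emph{conflicts} of an edge $e\in O$ are the edges of $F$ that have color $c(e)$ and share an endpoint with $e$. We denote their set by $N(e)$, and put $N(Y)\coloneqq\bigcup_{e\in Y}N(e)$ for $Y\subseteq O$. Since $F$ and $O$ have at most one edge of each color at each vertex, the following hold.
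\begin{itemize}\itemsep0em
\item[(N1)] Each edge of $O$ has at most two conflicts, and each edge of $F$ is a conflict of at most two edges of $O$.
\item[(N2)] If $e\in O\cap F$, then $N(e)=\{e\}$. If $e\in O\setminus F$, then $N(e)\subseteq F\setminus O$.
\end{itemize}
For $X\subseteq F$, deleting $X$ and inserting all edges of $O$ that are left without conflicts gives the set
\[
H_X\coloneqq (F\setminus X)\cup\{e\in O\mid N(e)\subseteq X\}.
\]
This set is properly colored, but it may contain cycles. We call $F$ \emph{$p$-stable} if $r(H_X)\le|F|$ for every $X\subseteq F$ with $|X|\le p$.

\begin{lem}\label{lem:stable}
If $F$ is not $p$-stable, then there is a properly colored forest $T\subseteq F\cup O$ with $|T|=|F|+1$ and $|F\setminus T|\le p$. In particular, the output of Algorithm~\ref{alg} is $p$-stable.
\end{lem}
\begin{proof}
If $|X|\le p$ and $r(H_X)>|F|$, extend $F\setminus X$ inside $H_X$ to a forest with $|F|+1$ edges.
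\end{proof}

\subsection{General case}
\label{sec:general}

The idea is to swap into $F$ two sets $A$ and $B$ of optimal edges, each edge at the price of one deletion, and to look at the part $D$ of $F$ that survives. If $D$ is small, then $O$ is small, because every optimal edge that is not yet spanned must have a conflict in $D$. If $D$ is large, then few optimal edges were cheap to insert, and counting conflicts again shows that $O$ is small.

\begin{thm}\label{thm:main}
With $p=3$, Algorithm~\ref{alg} is a polynomial-time $5/9$-approximation for \maxpf in multigraphs with any number of colors.
\end{thm}
\begin{proof}
\emph{Feasibility.} By construction, $F$ is a properly colored forest at all times.

\medskip\noindent
\emph{Approximation factor.} Let $F$ be the output, which is $3$-stable by Lemma~\ref{lem:stable}. Since $r(F\cup O)\ge|O|$, there is a set $S\subseteq O\setminus F$ of size $|O|-|F|$ such that $F\cup S$ is a forest. Define two disjoint subsets of $O\setminus F$ by
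\[
A\coloneqq\{e\in O\mid N(e)=\emptyset\},\qquad B\coloneqq\{e\in S\mid |N(e)|=1\}.
\]
No edge $a\in A$ lies in $S$, as otherwise $H_\emptyset$ would contain the forest $F+a$. No two edges $b,b'\in B$ have the same conflict $f$, as otherwise $H_{\{f\}}$ would contain the forest $F-f+b+b'$. Hence
\[
F'\coloneqq(F\setminus N(B))\cup B
\]
is a forest with $|F|$ edges. Extend the forest $A\cup B\subseteq O$ to a maximal forest in $A\cup F'$, and write the result as
\[
F^*=A\cup B\cup D,\qquad\text{where } D\subseteq F\setminus N(B).
\]

\begin{cl}\label{cl:span}
$F'$ spans every edge $e\in O$ that has no conflict in $D$.
\end{cl}
\begin{proof}
Suppose not. Then $F'+e$ is a forest with $|F|+1$ edges, and it is disjoint from $N(B)$ by (N2). Adding $e$ to the forest $F'\cup N(B)=F\cup B$ creates at most one cycle, and such a cycle must meet $N(B)$. So there is a set $W\subseteq N(B)$ with $|W|\le1$ such that $(F'+e)\cup(N(B)\setminus W)$ is a forest. Put
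\[
X\coloneqq N(e)\cup W,\qquad L\coloneqq N(B)\setminus X.
\]
Then $|X|\le 3$ and $X\cap D=\emptyset$. The set $H_X\cup B$ therefore contains $F^*$, which spans $F'$, and it also contains $e$ and $L$. Thus it spans the forest $(F'+e)\cup L$, and
\[
r(H_X\cup B)\ge|F|+1+|L|.
\]
The only edges of $B$ outside $H_X$ are the $|L|$ edges whose conflict lies in $L$. Hence $r(H_X)\ge|F|+1$, contradicting $3$-stability.
\end{proof}

By the claim, $F'$ spans $A$, so $|F^*|=r(A\cup F')=|F'|$. That is,
\begin{equation}\label{eq:size}
|A|+|B|+|D|=|F|.
\end{equation}
The edges of $O$ with no conflict in $D$ form a forest spanned by $F'$, so there are at most $|F|$ of them. By (N1), at most $2|D|$ edges of $O$ have a conflict in $D$. Therefore
\begin{equation}\label{eq:one}
|O|\le|F|+2|D|.
\end{equation}
Every edge of $O\setminus A$ has a conflict, and every edge of $S\setminus B$ has a second one. By (N1),
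\begin{equation}\label{eq:count}
(|O|-|A|)+(|S|-|B|)\le\sum_{e\in O}|N(e)|\le2|F|.
\end{equation}
Substituting $|S|=|O|-|F|$ and \eqref{eq:size} turns this into
\begin{equation}\label{eq:two}
2|O|\le4|F|-|D|.
\end{equation}
Inequality \eqref{eq:one} plus twice \eqref{eq:two} reads $5|O|\le9|F|$.

\medskip\noindent
\emph{Time complexity.} The forest grows at most $n-1$ times. Each search for $T$ has $O(n^3m^4)$ candidates, and each candidate can be tested in polynomial time.
\end{proof}

\begin{rem}\label{rem:two}
A slightly finer count shows that $p=2$ already suffices. Let $Z\coloneqq S\cup\{e\in O\mid |N(e)|\le1\}$. For $e\in Z$, the proof of Claim~\ref{cl:span} works with $|X|\le2$, because one can take $W=\emptyset$ when $e\in S$. As $A\subseteq Z$, equation \eqref{eq:size} remains valid, and \eqref{eq:one} is replaced by $|Z|\le|F|+2|D|$. Each edge of $O\setminus Z$ has one more conflict than was counted in \eqref{eq:count}, so \eqref{eq:two} improves to $3|O|-|Z|\le4|F|-|D|$. The same combination as before gives $9|F|\ge6|O|-|Z|\ge5|O|$.
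\end{rem}

\subsection{Larger exchanges}
\label{sec:large}

The forest $F^*$ is itself a feasible solution of size $|F|$, so the construction can be applied to it again.

\begin{thm}\label{thm:large}
Let $p_0=0$ and $p_{t+1}=3p_t+3$. For each fixed integer $t\ge0$, Algorithm~\ref{alg} with $p=p_t$ is a polynomial-time $\alpha_t$-approximation for \maxpf in multigraphs, where
\[
\alpha_t=\frac23-\frac1{3(2^{t+1}-1)}.
\]
\end{thm}
\begin{proof}
Feasibility and the running time follow as before. Let $\gamma_t\coloneqq2-3/2^{t+1}$. We prove by induction on $t$ that every $p_t$-stable properly colored forest $F$ satisfies
\begin{equation}\label{eq:ind}
|F\setminus O|\ge\gamma_t\, g,\qquad\text{where } g\coloneqq|O|-|F|.
\end{equation}
This suffices, since $\gamma_t/(1+\gamma_t)=\alpha_t$. Choose $S$ as in the proof of Theorem~\ref{thm:main}. If $t=0$, then each of the $g$ edges of $S$ has a conflict, so $g\le2|F\setminus O|$ by (N1) and (N2).

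Now let $F$ be $p_{t+1}$-stable. It is then $3$-stable, so the construction and the conclusions of the proof of Theorem~\ref{thm:main} apply. We may choose $F^*$ to contain $F\cap O$, because $A\cup B\cup(F\cap O)$ is a subset of both $O$ and $A\cup F'$. The forest $F^*$ has $|F|$ edges, and it is properly colored since it lies in $H_{N(B)}$.

\begin{cl}\label{cl:inherit}
$F^*$ is $p_t$-stable.
\end{cl}
\begin{proof}
Otherwise, Lemma~\ref{lem:stable} gives a properly colored forest $T\subseteq F^*\cup O$ with $|F|+1$ edges such that $Y\coloneqq T\setminus F^*$ has at most $p_t+1$ edges. Below, $N$ and $H_X$ still refer to $F$. Note that $Y\subseteq O\setminus F$ and $T\cap N(B)=\emptyset$.

The set $F^*\cup N(B)$ is a forest, because it spans the equally large forest $F'\cup N(B)$. Hence $r(T\cup N(B))\ge|T|+|N(B)|-|Y|$. Extending $T$ inside $T\cup N(B)$, we find $W\subseteq N(B)$ with $|W|\le|Y|$ such that $T\cup(N(B)\setminus W)$ is a forest. Put $X\coloneqq N(Y)\cup W$, so that $|X|\le3|Y|\le p_{t+1}$.

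The set $H_X$ contains $A$ and $Y$. It also contains $T\cap D$: this set avoids $W\subseteq N(B)$, and it avoids $N(Y)$ because $T$ is properly colored. So every edge of $T\setminus H_X$ belongs to $B$ and has its conflict in $N(B)\setminus X$. Replace each such edge by its conflict. These conflicts are distinct and lie in $N(B)\setminus W$, so the result is a forest with $|F|+1$ edges. It is contained in $H_X$, contradicting the stability of $F$.
\end{proof}

By (N2), restricting the count in \eqref{eq:count} to $e\in O\setminus F$ gives
\[
(|O\setminus F|-|A|)+(g-|B|)\le2|F\setminus O|.
\]
As $|O\setminus F|=|F\setminus O|+g$, we get $|A|+|B|\ge2g-|F\setminus O|$. The induction hypothesis for $F^*$ and \eqref{eq:size} now yield
\[
\gamma_t\,g\le|F^*\setminus O|=|F\setminus O|-|A|-|B|\le2|F\setminus O|-2g.
\]
Since $\gamma_{t+1}=1+\gamma_t/2$, this is \eqref{eq:ind} for $t+1$.
\end{proof}

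\section{Conclusions}

We derived the $5/9$-approximation for \maxpf from local search and elementary properties of forests, and obtained the factor $2/3-\varepsilon$ by iterating the argument. The proofs leave two questions.
\begin{enumerate}\itemsep0em
\item For packing sets of size three, the factor $\alpha_t$ is reached by deleting at most $2t$ sets in a step~\cite{HS}. Does $p=2t$ suffice for \maxpf too? Remark~\ref{rem:two} settles the case $t=1$.
\item The result of~\cite{BBS} allows an arbitrary bound on the number of edges of each color at each vertex. Is there an equally short direct analysis in that setting?
\end{enumerate}

\end{document}
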